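\documentclass[a4paper,twoside,12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conj*}{Conjecture}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\tr}{{}^{\mathsf T}\kern-0.9pt}
\DeclareMathOperator{\chow}{CH}
\DeclareMathOperator{\corr}{Corr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\dv}{div}
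\newcommand{\chowhom}{\chow^{\mathrm{hom}}}

\title[Bloch-type conjectures for hyperplane sections]{Bloch-type conjectures for hyperplane sections of arbitrary fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be a general hyperplane section of a projective fourfold $Y$ with arbitrary singularities, both desingularized. If $h^{3,0}(X)=h^{3,0}(Y)$, the generalized Bloch and Hodge conjectures predict that $X$ and $Y$ have the same Chow group of $0$-cycles and that the variable cohomology of $X$ is supported on a divisor. Both predictions are proved for all fourfolds outside finitely many families, and in the remaining families the second is shown to imply the first. The main tool is a structure theorem, valid in all dimensions, for varieties of large degree whose adjoint linear system is empty.
\end{abstract}
\maketitle

\centerline{\tt MSC Classification 14C15, 14C25, 14C30, 14N30}

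\section{Introduction}

Since Mumford's work \cite{Mum} one knows that holomorphic forms force the Chow group of $0$-cycles to be large. The generalized Bloch conjecture says that nothing else does. For surfaces with $p_g=0$ a proof is given in the recent preprint \cite{OA}, which will not be used here. For threefolds the conjecture is open. So is its cohomological counterpart, the generalized Hodge conjecture, by which a sub-Hodge structure of $H^3$ without $(3,0)$-part should be supported on a divisor.

For hyperplane sections these conjectures take a simple form. Let $Y_0\subset\bP^N$ be a fourfold with arbitrary singularities and let $\varphi:Y\to Y_0$ be a desingularization. Call a smooth divisor $j:X\hookrightarrow Y$ a \emph{section} if it is the pull-back of a hyperplane, and let $H^3_\var(X)$ be the kernel of $j_*:H^3(X)\to H^5(Y)$. All coefficients are rational.

\begin{conj*}
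If $h^{3,0}(X)=h^{3,0}(Y)$, then $j_*:\chow_0(X)\to\chow_0(Y)$ is an isomorphism and $H^3_\var(X)$ is supported on a divisor.
\end{conj*}

The hypothesis holds in particular if $h^{3,0}(X)=0$. Building on a method of Voisin \cite{V0}, Peters \cite{P} proved that $\chowhom_0(X)=0$ for sufficiently general $X$ under the following assumptions:
\begin{itemize}
\item $Y$ is a smooth linear section of a smooth $W$ with $\chowhom_1(W)=0$;
\item $\chowhom_0(Y)=\chowhom_2(Y)=0$;
\item the generalized Hodge conjecture holds for $H^3(X)$;
\item $h^{1,0}(X)=h^{3,0}(X)=0$ and $h^{1,1}(X)=1$;
\item a general position condition on linear subspaces holds.
\end{itemize}
He adapted the argument to a threefold of general type in a weighted projective space. Later Voisin \cite{V1,V2} deduced the Bloch conjecture from a form of the generalized Hodge conjecture for complete intersections of any dimension in a smooth variety all of whose Chow groups are trivial. Laterveer, Nagel and Peters \cite{LNP} extended this to certain smooth ambient varieties which have finite-dimensional motive and satisfy the Lefschetz standard conjecture. These papers also treat finite group actions. In all of them the generalized Hodge conjecture is an assumption, and the motive of the ambient variety is restricted.

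Here the restrictions on the motive and on the singularities are removed, and the generalized Hodge conjecture is \emph{proved} outside finitely many families.

\begin{theorem*}
There is an absolute constant $d_0$ with the following property. Let $Y_0\subset\bP^N$ be any fourfold whose sections satisfy $h^{3,0}(X)=h^{3,0}(Y)$. Suppose that at least one of the following holds:
\begin{enumerate}
\item[(a)] $\deg Y_0>d_0$;
\item[(b)] $K_Y+X$ is not pseudo-effective;
\item[(c)] $Y=Y_0$ is smooth, $h^{1,0}(X)=h^{3,0}(X)=0$, and $Y$ either is a hyperplane section of a smooth fivefold or contains no linear $\bP^3$ with normal bundle $\OO(-2)$;
\item[(d)] $H^3_\var(X)$ is supported on a divisor for very general $X$.
\end{enumerate}
Then for every section $X$ the map $j_*:\chow_0(X)\to\chow_0(Y)$ is an isomorphism and $H^3_\var(X)$ is supported on a divisor. In particular $\chowhom_0(Y)=0$ implies $\chowhom_0(X)=0$.
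\end{theorem*}

Case (a) is the main one. It covers threefolds of general type with $p_g=0$ (Example~\ref{ex:godeaux}). Each of (c) and (d) contains the theorem of Peters. By (d), only his assumptions on $\chow_0(Y)$ and on the generalized Hodge conjecture are needed, even for singular $Y_0$. By (c), the latter is superfluous in his smooth setting, because $h^{1,1}(X)=1$ excludes a $\bP^3$ with negative normal bundle. If $\dim W\ge5$, the condition on $h^{1,1}$ can be dropped as well.

The Theorem falls short of the full Conjecture. What is left are fourfolds of degree at most $d_0$ with $K_Y+X$ pseudo-effective. They form finitely many families, and for them the Conjecture is only shown to be equivalent to (d). The constant $d_0$ is not made explicit.

The proof has two parts. The first (\S\S\ref{sec:corr}--\ref{sec:node}) concerns \emph{virtual lines}: $1$-cycles which meet every section through a given point $y$ in the class of $y$. A variety covered by subvarieties with virtual lines has virtual lines itself. To construct them, Voisin's description \cite{V1,V2} of the cycles on the fibre square of the universal section is combined with the local topology of a nodal section.

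The second part (\S\ref{sec:hollow}) shows that a variety of large degree with $H^0(K_Y+X)=0$ is fibred by smaller varieties with the same property. This is a geometric analogue of the theorem of Nill and Ziegler \cite{NZ} on lattice polytopes without interior lattice points. It rests on the differentiation lemma of Ein, K\"uchle and Lazarsfeld \cite{EKL} and on the successive minima of Ambro and Ito \cite{AI}. The idea of obtaining fibrations from base loci is due to Nakamaye \cite{Na} and to Hwang and Keum \cite{HK}. Parallel results for pluricanonical forms on varieties of large volume, which go back to McKernan, are found in \cite{CJ,CL}. Cases (b) and (c) use adjunction theory and are treated in \S\ref{sec:adj}.

\subsection*{Notation and conventions}
Varieties are complex and, unless stated otherwise, irreducible. Chow groups and (co)homology have $\Q$-coefficients. We write $\corr_d(X,Y)=\chow_{\dim X+d}(X\times Y)$, and $N^1H^n(X)$ denotes the space of classes supported on some divisor. Singularities of pairs (klt, plt, lc) are as in \cite{KM}.

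By $k\subset\C$ we denote the algebraic closure of a finitely generated field over which the given data are defined. A complex point of a $k$-variety is \emph{generic} if it lies on no proper closed subset defined over $k$. Very general points are generic, and any two generic points are conjugate under $\mathrm{Aut}(\C/k)$.

``By specialization'' refers to the following fact \cite[\S\S10.1, 20.3]{Fu}. Take a cycle on a smooth projective family with smooth irreducible base, all defined over $k$. If it is rationally trivial on the fibre over one generic point, then it is so on every fibre.

\section{Correspondences}\label{sec:corr}

\subsection{Generalities}
Let $Y_0\subset\bP^N$ be a projective variety of dimension $m=n+1$. We may assume that it spans $\bP^N$. Let $\varphi:Y\to Y_0$ be a desingularization and $L=\varphi^*\OO(1)$. Fix a proper closed subset $E_0\subset Y_0$ outside which $\varphi$ is an isomorphism, put $E=\varphi^{-1}E_0$, and identify $Y\setminus E$ with $Y_0\setminus E_0$.

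Let $P$ be the dual projective space. For $b\in P$ let $j_b:X_b\hookrightarrow Y$ be the pull-back of the hyperplane $b$. These divisors form a family $\XX\subset P\times Y$, which is a projective bundle over $Y$. The smooth $X_b$ are the \emph{sections}. They are parametrized by a dense open set $B\subset P$. For a section $X$ put $H^n_\var(X)=\ker(j_*:H^n(X)\to H^{n+2}(Y))$.

\begin{definition}
The variety $Y_0$ is \emph{hollow} if $H^0(Y,K_Y+L)=0$.
\end{definition}

This does not depend on $Y$. The name comes from the toric case, where it means that the polytope of $L$ has no interior lattice points. A variety which is birationally fibred by hollow varieties is hollow, as one sees by restricting to a general fibre.

\begin{lemma}\label{lem:hollow}
Let $n\ge1$ and let $X$ be a section. The following are equivalent: $Y_0$ is hollow; $h^{n,0}(X)=h^{n,0}(Y)$; $H^n_\var(X)$ has no $(n,0)$-part.
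\end{lemma}
\begin{proof}
By Kawamata--Viehweg vanishing the sequence
\[
0\to H^0(K_Y)\to H^0(K_Y+L)\to H^0(K_X)\xrightarrow{\ j_*\ }H^1(K_Y)\to0
\]
is exact, and $h^1(K_Y)=h^{n,0}(Y)$. So the last two conditions both say that $h^0(K_Y+L)=h^0(K_Y)$. As $L$ moves, this happens only if both numbers vanish.
\end{proof}

\subsection{Virtual lines}

\begin{definition}
The variety $Y_0$ \emph{has virtual lines} if there is a $\gamma\in\corr_1(Y,Y)$ such that
\begin{equation}\label{eq:vl}
j_b^*\gamma_*[y]=[y]\quad\text{in }\chow_0(X_b)\qquad\text{for all }b\in B,\ y\in X_b.
\end{equation}
\end{definition}

If $\gamma$ is defined over $k$, then by specialization it suffices to check \eqref{eq:vl} at one generic point $(b,y)$ of $\XX$. The notion does not depend on $Y$. Indeed, a birational morphism $\pi:Y'\to Y$ of desingularizations induces an isomorphism on $\chow_0$ of a general section. So one can pass from $\gamma$ to $\pi^*\circ\gamma\circ\pi_*$, and from $\gamma'$ to $\pi_*\circ\gamma'\circ\pi^*$.

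\begin{lemma}\label{lem:conseq}
If $Y_0$ has virtual lines, then for every section $X$ the map $j_*:\chow_0(X)\to\chow_0(Y)$ is an isomorphism, and $H^n_\var(X)\subset N^1H^n(X)$.
\end{lemma}
\begin{proof}
By \eqref{eq:vl} the map $j^*\gamma_*$ is a left inverse of $j_*$. A general point $y\in Y$ lies on some section, and pushing \eqref{eq:vl} forward to $Y$ gives
\[
[y]=L\cdot\gamma_*[y]=j_*j^*\gamma_*[y].
\]
Such points generate $\chow_0(Y)$, so $j_*$ is onto.

The correspondence $\Xi=\Delta_X-\gamma|_{X\times X}$ annihilates $\chow_0(X)$. By the Bloch--Srinivas argument \cite{BS} it is supported on $D\times X$ for some divisor $D$. For $\alpha\in H^n_\var(X)$ the class $\Xi^*\alpha=\alpha-j^*\gamma^*j_*\alpha=\alpha$ is therefore supported on $D$.
\end{proof}

\begin{lemma}\label{lem:cover}
Suppose that a generic point $y\in Y_0$ is a smooth point of a subvariety $V_0\subset Y_0$ which is a line or has virtual lines. Then $Y_0$ has virtual lines.
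\end{lemma}
\begin{proof}
Let $\nu:V\to Y$ desingularize the strict transform of $V_0$ without changing it near $y$. A general hyperplane $b$ through $y$ cuts out sections of both $V$ and $Y$. Put $\ell=\nu_*[V]$ if $V_0$ is a line. Otherwise put $\ell=\nu_*\gamma^V_*[y]$, where $\gamma^V$ satisfies \eqref{eq:vl} on $V$. By the projection formula $j_b^*\ell=[y]$ for general $b$ through $y$.

Now spread out $\ell$. One finds a smooth variety $S$, a dominant morphism $\pi:S\to Y$ and a family $(\ell_s)_{s\in S}$ of $1$-cycles, all defined over $k$, such that $(y,\ell)=(\pi(s),\ell_s)$ for some generic $s$. The pairs $(s,b)\in S\times B$ with $\pi(s)\in X_b$ form an open subset of a projective bundle over $S$. The relation $j_b^*\ell_s=[\pi(s)]$ holds for a generic pair, hence for all pairs.

Choose a $k$-subvariety $S'\subset S$ which is finite \'etale over a dense open subset of $Y$. Averaging $\ell_s$ over the fibres of $S'\to Y$ and taking the closure gives a $\gamma$ which satisfies \eqref{eq:vl} at the generic points of $\XX$.
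\end{proof}

\subsection{Self-correspondences of the universal section}
Put $M=\XX\times_P\XX$. It has pure dimension $N+2n$, and the inclusion $\iota:M\hookrightarrow P\times Y\times Y$ is a regular embedding of codimension $2$. The next lemma adapts a computation from \cite[\S1]{V2} to singular $Y_0$.

\begin{lemma}\label{lem:decomp}
Every $\Gamma\in\chow_{N+n}(M)$ can be written as
\begin{equation}\label{eq:decomp}
\Gamma=\rho\,[\Delta_\XX]+\iota^*\Theta+Z,
\end{equation}
where $\rho\in\Q$, $\Theta\in\chow^n(P\times Y\times Y)$, and $Z$ is supported over $E\times E$. If $\Gamma$ is defined over $k$, one can take $\Theta$ and $Z$ to be defined over $k$.
\end{lemma}
\begin{proof}
Let $U$ be the complement of $\Delta_Y\cup(E\times E)$ in $Y\times Y$. For $(y,y')\in U$ one has $\varphi(y)\ne\varphi(y')$. So over $U$ the scheme $M$ is a projective subbundle of $P\times U$. By the projective bundle formula, $\Gamma$ agrees over $U$ with some $\iota^*\Theta$. The part of $M$ over $\Delta_Y$ is $\Delta_\XX$, which is irreducible of dimension $N+n$. The localization sequence now gives \eqref{eq:decomp}. The same argument works over $k$.
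\end{proof}

Restricting \eqref{eq:decomp} to the fibre over $b\in B$ gives
\begin{equation}\label{eq:fibre}
\Gamma_b=\rho\,\Delta_{X_b}+j_b^*\circ\theta\circ j_{b*}+Z_b .
\end{equation}
Here $\theta\in\corr_1(Y,Y)$ does not depend on $b$, and $Z_b$ is supported on $(E\cap X_b)\times(E\cap X_b)$. For general $b$ we have $X_b\not\subset E$, so $Z_b$ annihilates $\chow_0(X_b)$. Taking $\gamma=-\theta/\rho$ we obtain:

\begin{cor}\label{cor:crit}
Let \eqref{eq:decomp} be a decomposition over $k$ with $\rho\ne0$. If $\Gamma_b$ annihilates $\chow_0(X_b)$ for one generic $b$, then $Y_0$ has virtual lines.
\end{cor}

\section{Controlling Chow groups using a nodal section}\label{sec:node}

The result of this section is the following.

\begin{theorem}\label{thm:crit}
Let $n=2$ or $n=3$. If $H^n_\var(X)\subset N^1H^n(X)$ for the very general section $X$, then $Y_0$ has virtual lines.
\end{theorem}

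By Lemma~\ref{lem:hollow} and the Lefschetz theorem on $(1,1)$-classes, the case $n=2$ yields:

\begin{cor}\label{cor:three}
Every hollow threefold has virtual lines.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
\emph{Step 1: a nodal section.} We use projective duality \cite[Ch.~1]{GKZ}. If the dual variety $Y_0^\vee\subset P$ is not a hypersurface, then $Y_0$ is covered by lines and Lemma~\ref{lem:cover} applies. So assume that it is a hypersurface, and let $b_0$ be a generic point of it. Outside $E$ the divisor $X_{b_0}$ has exactly one singular point $y_0$, which is an ordinary double point.

It has no singular point on $E$. To see this, partition $E$ over $k$ into finitely many smooth locally closed varieties, each mapping submersively onto a smooth locally closed variety $T_i\subset E_0$. If $X_{b_0}$ were singular at a point of the $i$-th piece, $b_0$ would lie on the dual variety of $\overline{T_i}$. That variety would then equal $Y_0^\vee$, and biduality would give $\overline{T_i}=Y_0$, which is absurd.

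By the Morse lemma with parameters, the map $\XX\to P$ is given near $(b_0,y_0)$ by
\begin{equation}\label{eq:morse}
(x,u)\mapsto(q(x),u),\qquad x\in\C^{n+1},\ u\in\C^{N-1},
\end{equation}
with $q$ a non-degenerate quadratic form. Take a very general $b$ close to $b_0$, put $X=X_b$, and let $\delta\in H^n(X)$ be the class of the vanishing sphere. This sphere lies in a small ball in $Y\setminus E$. Hence $j_*\delta=0$, and in \eqref{eq:fibre} we have $Z_{b*}\delta=0$. So for every $\Gamma$ and every decomposition \eqref{eq:decomp},
\begin{equation}\label{eq:eigen}
\Gamma_{b*}\delta=\rho\,\delta .
\end{equation}

\emph{Step 2: the case $\delta\ne0$.} There are a smooth projective $C$ of pure dimension $n-2$, possibly reducible, and a $\beta\in\corr_1(C,X)$ with
\[
\beta_*H^{n-2}(C)=N^1H^n(X).
\]
For $n=2$ this is clear. For $n=3$ the right hand side is the Gysin image of $H^1$ of a desingularized divisor, and one uses the Poincar\'e bundles over curves generating the Picard varieties of its components. Since $N^1$ is unchanged under extensions of algebraically closed fields, $C$ and $\beta$ can be taken over the algebraic closure of $k(b)$. After passing to the disjoint union of their Galois conjugates, they are defined over $k(b)$. Then $\beta\circ\tr\beta=\Gamma_b$ for a cycle $\Gamma$ on $M$ defined over $k$. Its action on $\chow_0(X)$ factors through $\chow_{-1}(C)=0$.

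The sub-Hodge structure $N^1H^n(X)$ contains the non-primitive part of $H^n(X)$ for any polarization. By the Hodge--Riemann relations the intersection form is non-degenerate on it, so $\beta^*$ is injective on it. As $\dim C\le1$, the intersection form of $C$ is non-degenerate on the sub-Hodge structure $\beta^*H^n(X)$, so $\beta_*$ is injective on the latter. By hypothesis $\delta\in N^1H^n(X)$. Therefore $\Gamma_{b*}\delta\ne0$, and $\rho\ne0$ by \eqref{eq:eigen}. Now Corollary~\ref{cor:crit} applies.

\emph{Step 3: the case $\delta=0$.} Here $n=3$, because $\delta^2=-2$ for $n=2$. Let $\hat X$ be the blow-up of $X_{b_0}$ at $y_0$, let $Q$ be the exceptional quadric and $h$ its hyperplane class.

Let $G$ be the complement of a small open ball around $y_0$ in $X_{b_0}$. Its boundary is $S^2\times S^3$, and $X$ is obtained by gluing $D^3\times S^3$ to $G$. Since $\delta=0$, the Mayer--Vietoris sequence shows that $H_3(\partial G)\to H_3(G)$ is zero. By duality, $H^2(G)\to H^2(\partial G)=H^2(Q)/\Q h$ is onto. The map $H^2(\hat X)\to H^2(G)$ is onto as well, since $H^1(Q)=0$. So the two rulings of $Q$ are not homologous in $\hat X$. For $1$-cycles homological and numerical equivalence agree. Hence there is a surface $F\subset X_{b_0}$ whose strict transform has different degrees on the two rulings.

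We may take $F$ to be defined over the algebraic closure of $k(b_0)$. It then belongs to a flat family $\FF\to S$ of surfaces in the fibres of $\XX$, defined over $k$, with $S$ finite \'etale over an open neighbourhood of $b_0$ in $Y_0^\vee$. Let $\Gamma$ be the closure in $M$ of the push-forward of $[\FF\times_S\FF]$. It has dimension $N+3$ and lies over $Y_0^\vee$, so $\Gamma_b=0$. By Corollary~\ref{cor:crit} it remains to show that $\rho\ne0$ in \eqref{eq:decomp}.

We use Borel--Moore homology. For $e\ge2$ let $C_e\subset\C^{2e}$ be the affine cone over a smooth quadric $Q_e$. Then
\[
H^{BM}_{2e}(C_e)=H^{2e-2}(Q_e)/hH^{2e-4}(Q_e)\cong\Q ,
\]
and this group is generated by any $e$-dimensional linear subspace of $C_e$. The same holds for a conical neighbourhood of the vertex. By \eqref{eq:morse}, the point $(b_0,y_0,y_0)$ has a neighbourhood $\Omega\subset M$ which is the product of a ball in $\C^{N-1}$ and such a neighbourhood in $C_4=\{q(x)=q(x')\}$. Restriction to $u=0$ identifies $H^{BM}_{2N+6}(\Omega)$ with $H_8^{BM}(C_4)$.

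Fix a plane $\Pi\subset C_2=\{q=0\}$. For each $s\in S$ over $b_0$ the local class of $F_s$ is $\lambda_s[\Pi]$ with $\lambda_s\in\Q$, and $\lambda_s\ne0$ if $F_s=F$. So the class of $\Gamma$ on $\Omega$ is
\[
\Bigl(\sum_s\lambda_s^2\Bigr)[\Pi\times\Pi]\ne0 .
\]
On the other hand $Z$ does not meet $\Omega$. The class of $\iota^*\Theta$ on $\Omega$ is the cap product of $[\Omega]$ with an element of $H^6(\Omega)$, and it vanishes because $\Omega$ is contractible. Hence $\rho\ne0$.
\end{proof}

\begin{rmk}
Step 2 also applies in the odd-dimensional setting of \cite{P}. Let $Y=Y_0$ be smooth, so that $Z=0$, and let $n=2c+1$. Suppose that for very general $X$ one has $H^n_\var(X)\ne0$ and $H^n(X)=\beta_*H^1(C)$, with $C$ a curve and $\beta\in\corr_c(C,X)$. The same argument gives $\rho\ne0$, and \eqref{eq:fibre} shows that $\chow_i(X)\to\chow_i(Y)$ is injective for $i<c$. No assumption on the Chow groups of $Y$ is needed.
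\end{rmk}

\section{Hollow varieties of large degree}\label{sec:hollow}

In this section the dimension is arbitrary.

\begin{theorem}\label{thm:fib}
For every $m$ there is a constant $d(m)$ such that every hollow $m$-fold of degree greater than $d(m)$ is birationally fibred by hollow subvarieties of some dimension $r$, $0<r<m$, and of degree at most $d(m)$.
\end{theorem}

\subsection{Base loci at a generic point}
For $y\in Y$ and $t\ge0$, let $\Bs_t(y)$ be the common zero set of all $\sigma\in H^0(Y,qL)$, $q\ge1$, with $\ord_y\sigma>qt$. This closed set increases with $t$, and for given $t$ a single suitable $q$ suffices to cut it out.

For generic $y$ the \emph{successive minima} $\epsilon_1\ge\dots\ge\epsilon_m\ge\epsilon_{m+1}=0$ of \cite{AI} are characterized as follows, with $\epsilon_0=\infty$:
\begin{equation}\label{eq:minima}
\dim_y\Bs_t(y)=m-i\quad\Longleftrightarrow\quad\epsilon_{i+1}\le t<\epsilon_i .
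\end{equation}
Ambro and Ito \cite[Theorem~0.3]{AI} prove that
\begin{equation}\label{eq:AI}
L^m\le m!\,\epsilon_1\cdots\epsilon_m .
\end{equation}
The differentiation lemma of \cite{EKL} is needed in the following known form.

\begin{lemma}\label{lem:diff}
Let $y$ be generic and let $V$ be an irreducible component of $\Bs_s(y)$ through $y$. Then $\ord_V\sigma\ge\ord_y\sigma-qs$ for all $\sigma\in H^0(Y,qL)$.
\end{lemma}
\begin{proof}
The space of those $\sigma$ with $\ord_y\sigma\ge p$ is defined over $k(y)$. So it suffices to prove $\ord_V\sigma\ge p-qs$ for elements of this space defined over $k(y)$. Such a $\sigma$ spreads to some $\tilde\sigma$ on $Y\times U$, with $U\subset Y$ affine open, which has order at least $p$ along the diagonal. The variety $V$ spreads to an irreducible $\mathcal V\subset Y\times U$. It contains the diagonal and hence dominates the first factor.

Put $\mu=\ord_{\mathcal V}\tilde\sigma\le\ord_V\sigma$. By \cite[Proposition~2.3]{EKL} (see also \cite[Proposition~5.2.13]{La}), some derivative of $\tilde\sigma$ of order at most $\mu$ in the direction of $U$ does not vanish on $\mathcal V$. Its restriction to $Y\times\{y\}$ is an element of $H^0(qL)$ which has order at least $p-\mu$ at $y$ and does not vanish on $V$. Hence $p-\mu\le qs$.
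\end{proof}

\subsection{Lifting adjoint forms from a fibre}

\begin{lemma}\label{lem:lift}
Let $Y^\circ\subset Y$ be open and let $f:Y^\circ\to T$ be a smooth projective morphism with connected fibres onto a smooth variety. Let $D=\frac cq\dv\sigma$, with $0\ne\sigma\in H^0(Y,qL)$ and $0<c<1$ rational. Suppose that
\begin{enumerate}
\item $h^0(F,qL)$ is the same for all fibres $F$ of $f$, and every non-zero element of $H^0(F,qL)$ has order less than $q/c$ at every point;
\item some fibre $V$ is an irreducible component of the non-klt locus of $(Y,D)$.
\end{enumerate}
Then the restriction $H^0(Y,K_Y+L)\to H^0(V,K_V+L)$ is onto.
\end{lemma}
\begin{proof}
We first show that (1) implies the following.

\begin{claim}
The non-klt locus of $(Y^\circ,D)$ is a union of fibres.
\end{claim}

View $\sigma$ as an element of $H^0(T,f_*\OO(qL))$, where the direct image is a vector bundle. Let $\tau:T'\to T$ be a log resolution of its zero ideal, and let $f':Y'\to T'$ be the base change of $f$. The pull-back of $K_{Y^\circ}+D$ to $Y'$ has the form
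\[
K_{Y'}+D'+f'^*G .
\]
Here $G$ is a $\Q$-divisor with simple normal crossing support, and $D'$ is effective and contains no fibre. By (1) the restriction of $D'$ to any fibre has all multiplicities less than $1$, so it is klt.

Suppose that $(Y^\circ,D)$ is klt at one point of $f^{-1}(t)$. If a component $G_i$ of $G$ meets $\tau^{-1}(t)$, the image of $f'^{-1}G_i$ contains all of $f^{-1}(t)$. So $G_i$ has coefficient less than $1$. At a point $t'\in\tau^{-1}(t)$ choose local coordinates such that $G$ is supported on the coordinate hyperplanes. Apply inversion of adjunction \cite[Theorem~5.50]{KM} to the preimages of these hyperplanes, one at a time. It shows that all log discrepancies of $(Y',D'+f'^*G)$ are positive near $f'^{-1}(t')$. Hence $(Y^\circ,D)$ is klt along the whole of $f^{-1}(t)$. This proves the Claim.

Now lower $c$ until $(Y,D)$ is lc but not klt at the general point of $V$. This preserves (1) and (2). By the Claim, $(Y,(1-\eta)D)$ is klt along $V$ for all small $\eta>0$, so $(Y,D)$ is lc near $V$. Again by the Claim, its non-klt locus near $V$ is $V$ itself. The multiplier ideal of an lc pair is radical. Hence $\OO_V$ is a direct summand of $\OO_Y/\mathcal J(D)$. Since $L-D$ is nef and big, Nadel's theorem \cite[Theorem~9.4.8]{La} gives $H^1(Y,\OO(K_Y+L)\otimes\mathcal J(D))=0$. The lemma follows, because $K_Y|_V=K_V$.
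\end{proof}

\subsection{Proof of Theorem~\ref{thm:fib}}
A general projection to $\bP^{m+1}$ is finite and birational on $Y_0$ and does not change $(Y,L)$. So we may assume $N=m+1$.

\emph{Step 1: the constants.} The subvarieties of $\bP^{m+1}$ of degree at most $e$ are parametrized by a finite type subscheme of the Hilbert scheme. By resolution of singularities and noetherian induction, this subscheme is a finite union of strata, defined over $\overline\Q$, over each of which the universal family has a simultaneous desingularization. Fix these smooth projective families once and for all.

If $A$ is relatively very ample, a non-zero element of $H^0(F,qL)$ on a fibre $F$ of dimension $r\ge1$ has order at most $q\,(L\cdot A^{r-1}\cdot F)$ at each point. So there is an integer $C(e)\ge1$ such that all these orders are at most $qC(e)$. Define
\[
s_0=1,\qquad e_r=2^m\,m!\,s_r^{\,r},\qquad s_{r+1}=\max\{2s_r,\,4mC(e_r)\},\qquad d(m)=e_m .
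\]

Let $Y_0$ be hollow with $L^m>d(m)$. Then $\epsilon_1>s_m$ by \eqref{eq:AI}. So there is a least $r\in\{0,\dots,m-1\}$ with $\epsilon_{m-r}>s_{r+1}$. Put $s=s_r$ and $t=s_{r+1}$. Then
\[
\epsilon_{m-r+1}\le s<2s\le t<\epsilon_{m-r}.
\]
Fix a generic $y\in Y$. By \eqref{eq:minima}, $\Bs_s(y)$ has a component $V$ of dimension $r$ through $y$, and $V$ is also a component of $\Bs_t(y)$.

\emph{Step 2: the degree of $V$.} For $1\le i\le m-r$ take $t_i$ with $t\le t_i<\epsilon_i$. We construct effective $\Q$-cycles $Z_i$ of codimension $i$, all of whose components contain $V$, starting from $Z_0=Y$.

By \eqref{eq:minima} no component of $Z_{i-1}$ lies in $\Bs_{t_i}(y)$. So there is an effective $D_i\sim_\Q L$ with $\mult_yD_i>t_i$ which meets $Z_{i-1}$ properly. Lemma~\ref{lem:diff} gives $\mult_VD_i\ge t_i-s\ge t_i/2$. Let $Z_i$ be the part of $D_i\cdot Z_{i-1}$ whose components contain $V$. Then $\mult_VZ_i\ge\frac12t_i\mult_VZ_{i-1}$. As $L$ is nef, $L^{m-i}\cdot Z_i\le L^m$.

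The last cycle $Z_{m-r}$ is a multiple of $V$. Letting $t_i$ tend to $\epsilon_i$ we get
\[
(L^r\cdot V)\prod_{i\le m-r}\frac{\epsilon_i}2\ \le\ L^m\ \le\ m!\,s^r\prod_{i\le m-r}\epsilon_i ,
\]
where the second inequality comes from \eqref{eq:AI}. Hence $\deg\varphi(V)=L^r\cdot V\le e_r$.

\emph{Step 3: $V$ is a fibre.} Let $z$ be a very general point of $V$. It is a generic point of $Y$, since any closed subset defined over $k$ which contains $z$ contains $V$, and hence $y$. If $\ord_y\sigma>qt$, then $\ord_z\sigma>q(t-s)\ge qs$ by Lemma~\ref{lem:diff}. Thus
\[
\Bs_s(z)\subset\Bs_t(y).
\]
Near $z$ the right hand side equals $V$, while the left hand side has dimension $r$. So $V$ is the only component of $\Bs_s(z)$ through $z$.

By conjugation, for every generic $x$ the set $\Bs_s(x)$ has a unique component $V(x)$ through $x$. It is defined over $k(x)$, and $V(z)=V=V(y)$. So $x\mapsto[\varphi(V(x))]$ defines a rational map $f$ over $k$ from $Y$ to the Hilbert scheme. Let $T$ be a smooth dense open $k$-subvariety of the closure of its image, contained in one of the strata chosen for $e=e_r$.

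The universal family over $T$ is irreducible. It contains the closure of the set of points $(f(x),\varphi(x))$. As $f(z)=f(y)$, this closure contains the whole fibre over the generic point $f(y)$, so it is the whole family. The family therefore maps birationally to $Y_0$.

Let $Y^\circ\to T$ be the simultaneous desingularization obtained from Step~1. Replace $Y$ by a smooth projective compactification of $Y^\circ$, defined over $k$, which maps to $Y_0$. This changes neither the spaces $H^0(qL)$ nor a neighbourhood of $y$. Now $V$ is the fibre of $f:Y^\circ\to T$ through $y$.

\emph{Step 4: $V$ is hollow.} Choose $q$ such that the $\sigma\in H^0(qL)$ with $\ord_y\sigma>qt$ cut out $\Bs_t(y)$. Shrink $T$ over $k$ so that $h^0(qL)$ is constant on the fibres. Take a general such $\sigma$ and put $D=\frac cq\dv\sigma$ with $c=2m/t$. Since $cC(e_r)\le\frac12$, condition (1) of Lemma~\ref{lem:lift} holds.

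By Bertini's theorem $(Y,D)$ is klt outside $\Bs_t(y)$. By Lemma~\ref{lem:diff} we have $\mult_VD\ge c(t-s)\ge m$, so $(Y,D)$ is not klt along $V$. As $V$ is a component of $\Bs_t(y)$, condition (2) holds too.

Since $Y_0$ is hollow, Lemma~\ref{lem:lift} gives $H^0(V,K_V+L)=0$. In particular $V$ is not a point, so $r>0$. By semicontinuity the general fibre of $f$ is hollow, and its degree is at most $e_r\le d(m)$. \qed

\section{Adjunction on fourfolds}\label{sec:adj}

From now on $\dim Y=4$.

\begin{prop}\label{prop:npe}
If $K_Y+L$ is not pseudo-effective, then $Y_0$ has virtual lines.
\end{prop}
\begin{proof}
Apply \cite[Corollary~1.3.3]{BCHM} to a klt boundary which is $\Q$-linearly equivalent to $L$. One obtains a birational contraction $Y\dashrightarrow Y'$ and a Mori fibre space $g:Y'\to T$ such that $-(K_{Y'}+X')$ is $g$-ample, where $X'$ is the transform of a general section $X$. As $X'$ is big, it is $g$-ample.

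If $\dim T=3$, the general fibre is a $\bP^1$ inside the open set where $Y'$ and $Y$ are isomorphic, and $X'$ has degree $1$ on it. So $Y_0$ is covered by lines and Lemma~\ref{lem:cover} applies.

If $\dim T\le2$, then $X'$ is covered by curves on which $K_{Y'}+X'$ is negative. On the normalization of $X'$ this divisor is the canonical divisor plus an effective one. So the threefold $X$ has no pluricanonical forms and is therefore uniruled. Then $\chow_0(X)$ is supported on a divisor, and $H^3(X)=N^1H^3(X)$ by \cite{BS}. Now Theorem~\ref{thm:crit} applies.
\end{proof}

For smooth $Y_0$ we use three known facts.
\begin{enumerate}
\item[(A)] \emph{First and second reduction} (\cite[\S\S7.3, 7.5]{BeS}, \cite[Theorem~5.6]{AW}). Let $L$ be ample on a smooth fourfold $Y$, with $K_Y+2L$ big. Then $Y$ is the blow-up of a finite set $\Sigma$ in a smooth $Y'$, and $L$ is the pull-back of an ample $L'$ minus the exceptional divisor. The divisor $K_{Y'}+2L'$ is nef and big. The associated morphism $Y'\to Y''$ contracts disjoint prime divisors of three types: (i) a $\bP^3$ with normal bundle $\OO(-2)$; (ii) a quadric with normal bundle $\OO(-1)$; (iii) the exceptional divisor of the blow-up of a smooth curve in the smooth locus of $Y''$. The variety $Y''$ is terminal, and it is locally factorial if type (i) does not occur.
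\item[(B)] (\cite[Theorem~1.1]{AT}) Let $A$ be an ample Cartier divisor on a $\Q$-factorial terminal fourfold. A birational contraction of an extremal ray which is negative on $K+2A$ contracts a divisor to a smooth point.
\item[(C)] (\cite{Mi}) A Gorenstein terminal threefold with nef canonical divisor has $\chi(\OO)\le0$.
\end{enumerate}

\begin{prop}\label{prop:smooth}
Let $Y=Y_0$ be smooth, with $K_Y+L$ pseudo-effective and $\chi(\OO_X)>0$. Then $Y$ contains a linear $\bP^3$ with normal bundle $\OO(-2)$.
\end{prop}
\begin{proof}
Apply (A). On a divisor of type (i) the bundle $L'$ restricts to $\OO(1)$. Such a divisor misses $\Sigma$, since otherwise the transform of a line in it would have $L$-degree at most $0$. So it gives a linear $\bP^3$ in $Y$ as required.

Suppose that there is no divisor of type (i). On $Y''$ the divisor $K+2L$ is ample, where $L$ now also denotes its push-forwards. Starting from $Y''$, run the $(K+L)$-minimal model program with scaling of $L$ \cite{BCHM}. Each ray $R$ which occurs is birational, is negative on $K+L$, and is zero on $K+\tau L$ for some $1<\tau<2$.

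Assume inductively that the current variety is terminal and locally factorial. In the identity
\[
-K=2\,(-K-L)+(K+2L)
\]
both bracketed Cartier divisors are positive on $R$. Let $A$ be the one of smaller degree, made ample by adding a pull-back from the target of the contraction. Then $(K+2A)\cdot R<0$. By (B) a divisor is contracted to a smooth point, so the next variety is again terminal and locally factorial.

We arrive at a birational morphism $\mu:Y\to Y_1$, with $Y_1$ locally factorial, such that $K_{Y_1}+X_1$ is nef for $X_1=\mu_*X$. Every step is negative on $K+L$, so $K_Y+X\ge\mu^*(K_{Y_1}+X_1)$, and $(Y_1,X_1)$ is plt. Hence $X_1$ is normal and klt \cite[5.50, 5.51]{KM}, with nef and Cartier canonical divisor. In particular it is canonical. A crepant terminal model of $X_1$ \cite[Theorem~6.23]{KM} is Gorenstein and birational to $X$. By (C) we get $\chi(\OO_X)\le0$, a contradiction.
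\end{proof}

\begin{prop}\label{prop:five}
Let $Y$ be a smooth hollow hyperplane section of a smooth fivefold $W$. If $Y$ contains a linear $\Pi\cong\bP^3$ with normal bundle $\OO(-2)$, then $K_Y+L$ is not pseudo-effective.
\end{prop}
\begin{proof}
The normal bundle of $\Pi$ in $W$ is $\OO(-2)\oplus\OO(1)$. It is rigid, with $h^0=4$ and $h^1=0$. So $\Pi$ moves in a $4$-dimensional family of linear spaces with this normal bundle. As $H^0$ generates a subbundle of rank one, they sweep out a fourfold $G\subset W$. Infinitely many of them pass through a general point of $G$, and they all lie in the projective tangent space of $G$ at that point. Hence $G$ is a linear $\bP^4$. It meets $Y$ in $\Pi$, so $\OO_G(G)=\OO(-2)$.

Since $G$ is linear, $A=L-G$ is globally generated, and $A|_G=\OO(3)$. As $Y$ is hollow, $h^0(K_W+2L)=h^0(K_W+L)$, so both numbers vanish. From
\[
0\to\OO(K_W+2A)\to\OO(K_W+2L-G)\to\OO_G(K_G+2A)=\OO_G(1)\to0
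\]
we get $h^1(K_W+2A)\ge5$. So $A$ is not big. Let $g:W\to T$ be the Stein factorization of the morphism given by $|A|$, and write $A=g^*A_T$. Then $\dim T=4$, and $G\to T$ is finite and surjective.

Let $\tilde T\to T$ be a desingularization. Koll\'ar's vanishing theorem and his description of the top direct image of the canonical sheaf \cite{Ko} give
\[
H^1(W,K_W+2A)=H^0\bigl(T,R^1g_*\omega_W\otimes\OO(2A_T)\bigr)=H^0(\tilde T,K_{\tilde T}+2A_T).
\]
Pull-back of forms embeds the last space in $H^0(G,K_G+2A)=H^0(\OO_G(1))$. By counting dimensions, the two are equal. So every ratio of linear forms on $G$ comes from $T$, and $G\to T$ is an isomorphism.

The $g$-ample divisor $G$ now meets every fibre of $g$ in one reduced point. Hence $g$ is a $\bP^1$-bundle whose fibres are lines. The divisor $K_W+2L$ is trivial on the fibres and restricts to $\OO(-1)$ on $G$, so $3(K_W+2L)\sim-A$. Therefore $3(K_Y+L)\sim-A|_Y$, which is not pseudo-effective.
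\end{proof}

\section{Threefolds with small Chow groups}

\subsection{Proof of the main theorem}
Take $d_0=d(4)$. By Lemma~\ref{lem:hollow} the fourfold $Y_0$ is hollow. By Lemma~\ref{lem:conseq} it suffices to show that it has virtual lines.

In case (d) this is Theorem~\ref{thm:crit}, and in case (b) it is Proposition~\ref{prop:npe}. In case (c) we have $\chi(\OO_X)=1+h^{2,0}(X)>0$, so Propositions~\ref{prop:smooth} and~\ref{prop:five} show that (b) holds.

In case (a), Theorem~\ref{thm:fib} gives a fibration $f:Y^\circ\to T$ with hollow fibres of dimension $r\in\{1,2,3\}$. Let $y$ be generic, and choose a smooth locally closed subvariety $T_1\subset T$ of dimension $3-r$ through $f(y)$. The closure of the image of $f^{-1}T_1$ in $Y_0$ is a threefold which is smooth at $y$. It is birationally fibred by hollow varieties, so it is hollow. By Corollary~\ref{cor:three} it has virtual lines, and by Lemma~\ref{lem:cover} so does $Y_0$. \qed

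\begin{cor}\label{cor:final}
Let $Y_0$ be any fourfold with $\chowhom_0(Y)=0$ and $h^{3,0}(X)=0$. The following are equivalent, and they hold if $\deg Y_0>d_0$:
\begin{enumerate}
\item $\chowhom_0(X)=0$ for every section $X$;
\item $H^3(X)$ is supported on a divisor for the very general section $X$.
\end{enumerate}
\end{cor}
\begin{proof}
That (1) implies (2) is shown in \cite{BS}. The rest follows from cases (d) and (a) of the Theorem.
\end{proof}

\subsection{Examples of general type}

\begin{example}\label{ex:godeaux}
Let $\mu_5$ act on $\bP^3$ with weights $(1,2,3,4)$. The twelve invariant quintic monomials map $\bP^3/\mu_5$ birationally onto a threefold $V_0$ of degree $25$. Its sections are Godeaux surfaces, so it is hollow. The Segre product $Y_0$ of $V_0$ with the rational normal curve of degree $e$ is then a hollow rational fourfold of degree $100e$.

A general section $X$ is birational to $X'/\mu_5$, where $X'\subset\bP^3\times\bP^1$ is smooth of bidegree $(5,e)$. The group has $4e$ fixed points on $X'$. At each of them the weights are three distinct non-zero residues modulo $5$. Two of these are opposite, so the quotient is terminal. Since $K_{X'}=\OO(1,e-2)$, the threefold $X$ is of general type for $e\ge3$, and it has $p_g=0$. Thus the range $\deg Y_0>d_0$ contains infinitely many families of general type.
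\end{example}

\begin{example}
In \cite[\S6.2]{P} Peters expects his criterion to hold for all quasi-smooth weighted complete intersections $X\subset Y_0$, and verifies it for one family. Resolving quotient singularities changes neither $\chow_0$ nor $h^{3,0}$, and only adds cohomology supported on divisors. So Corollary~\ref{cor:final} confirms this expectation whenever the linear system of $X$ embeds $Y_0$, or merely defines a birational morphism.

Peters' own example $X_{6,6,6}\subset Y_{6,6}\subset\bP(2^4,3^3)$ is of this kind. There $Y_{6,6}$ is Fano, and condition (2) is the result of Ortland quoted in \cite{P}. No general position argument is needed.
\end{example}

\begin{thebibliography}{99}

\bibitem{AI} Ambro, F., A. Ito: Successive minima of line bundles, Adv. Math. \textbf{365} (2020), 107045; arXiv:1901.09341.

\bibitem{AT} Andreatta, M., L. Tasin: Fano--Mori contractions of high length on projective varieties with terminal singularities, Bull. London Math. Soc. \textbf{46} (2014), 185--196.

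\bibitem{AW} Andreatta, M., J. Wi\'sniewski: A view on contractions of higher dimensional varieties, Proc. Sympos. Pure Math. \textbf{62}, Part 1 (1997), 153--183.

\bibitem{BeS} Beltrametti, M., A. Sommese: \textit{The adjunction theory of complex projective varieties}, de Gruyter, Berlin, 1995.

\bibitem{BCHM} Birkar, C., P. Cascini, C. Hacon, J. McKernan: Existence of minimal models for varieties of log general type, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem{BS} Bloch, S., V. Srinivas: Remarks on correspondences and algebraic cycles, Amer. J. Math. \textbf{105} (1983), 1235--1253.

\bibitem{CJ} Chen, M., Z. Jiang: A reduction of canonical stability index of 4 and 5 dimensional projective varieties with large volume, Ann. Inst. Fourier \textbf{67} (2017), 2043--2082.

\bibitem{CL} Chen, M., H. Liu: A lifting principle for canonical stability indices of varieties of general type, arXiv:2310.00651.

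\bibitem{EKL} Ein, L., O. K\"uchle, R. Lazarsfeld: Local positivity of ample line bundles, J. Differential Geom. \textbf{42} (1995), 193--219.

\bibitem{Fu} Fulton, W.: \textit{Intersection theory}, Springer, Berlin, 1984.

\bibitem{GKZ} Gelfand, I., M. Kapranov, A. Zelevinsky: \textit{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, Boston, 1994.

\bibitem{HK} Hwang, J.-M., J. Keum: Seshadri-exceptional foliations, Math. Ann. \textbf{325} (2003), 287--297.

\bibitem{Ko} Koll\'ar, J.: Higher direct images of dualizing sheaves I, Ann. of Math. \textbf{123} (1986), 11--42.

\bibitem{KM} Koll\'ar, J., S. Mori: \textit{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{LNP} Laterveer, R., J. Nagel, C. Peters: On complete intersections in varieties with finite-dimensional motive, Q. J. Math. \textbf{70} (2019), 71--104.

\bibitem{La} Lazarsfeld, R.: \textit{Positivity in algebraic geometry I, II}, Springer, Berlin, 2004.

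\bibitem{Mi} Miyaoka, Y.: The Chern classes and Kodaira dimension of a minimal variety, Adv. Stud. Pure Math. \textbf{10} (1987), 449--476.

\bibitem{Mum} Mumford, D.: Rational equivalence of $0$-cycles on surfaces, J. Math. Kyoto Univ. \textbf{9} (1969), 195--204.

\bibitem{Na} Nakamaye, M.: Seshadri constants and the geometry of surfaces, J. Reine Angew. Math. \textbf{564} (2003), 205--214.

\bibitem{NZ} Nill, B., G. Ziegler: Projecting lattice polytopes without interior lattice points, Math. Oper. Res. \textbf{36} (2011), 462--467.

\bibitem{OA} OpenAI: Bloch's conjecture for surfaces with $p_g=0$, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{P} Peters, C.: Bloch-type conjectures and an example of a threefold of general type, arXiv:0902.1960.

\bibitem{V0} Voisin, C.: Sur les z\'ero-cycles de certaines hypersurfaces munies d'un automorphisme, Ann. Scuola Norm. Sup. Pisa \textbf{19} (1992), 473--492.

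\bibitem{V1} Voisin, C.: The generalized Hodge and Bloch conjectures are equivalent for general complete intersections, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{46} (2013), 449--475.

\bibitem{V2} Voisin, C.: The generalized Hodge and Bloch conjectures are equivalent for general complete intersections, II, J. Math. Sci. Univ. Tokyo \textbf{22} (2015), 491--517.

\end{thebibliography}
\end{document}
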